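\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Lm}{Lemma}
\newtheorem{Dfi}{Definition}
\theoremstyle{remark}
\newtheorem{Rm}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Willmore Spheres in Homotopy Classes: a Short Proof}
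\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it Mondino and Rivi\`ere proved that every nonzero class in the second homotopy group of a closed Riemannian manifold is carried by a connected finite family of branched area-constrained Willmore spheres. Their proof combines a regularity theorem for the weak Willmore equation with a compactness theorem from a companion paper. We give a short proof of the result which includes both ingredients and works in every codimension. For regularity, Clifford multiplication turns the equation into a linear one, which is inverted by a Neumann series. For existence, we minimize in a homology class of the universal cover, and control all the bubbling by one diameter estimate.}

\medskip
\noindent{\bf Math. Class.} 49Q10, 53A30, 58E15, 35J48, 30C62.

\section{Introduction}

Let $(M^m,h)$, $m\ge3$, be a closed connected Riemannian manifold, isometrically embedded in $\R^n$. For a surface $\Phi$ immersed in $M$, with induced metric $g$, second fundamental form $\II$ and mean curvature vector $H=\frac12\operatorname{tr}\II$, put
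\[
W(\Phi)=\int|H|^2\,dvol_g,\qquad A(\Phi)=\int dvol_g,\qquad E=W+A .
\]
We reprove two results of Mondino and Rivi\`ere \cite{MR1}: weak critical points of the Willmore functional $W$ are smooth, and every nonzero class in $\pi_2(M)$ is realized by critical spheres of $E$. These are Theorems 2 and 6 in the introduction of the arXiv version. The rigidity theorem and the other minimization problems of \cite{MR1} are not considered here.

In conformal coordinates $z=x_1+ix_2$, with $g=e^{2\la}|dz|^2$, write $D_i$ for the covariant derivative of $M$ along $X_i:=\p_i\Phi$, and set
\[
a_{ij}:=e^{-2\la}\ip{H}{D_iX_j},\qquad b_i:=2a_{ij}X_j-|H|^2X_i .
\]
The Euler--Lagrange equation of $E$ is the \emph{area-constrained Willmore equation} with multiplier $2H$,
\begin{equation}\label{EL}
D_i(D_iH+b_i)=2e^{2\la}H-\Riem(H,X_i)X_i .
\end{equation}
This divergence form goes back to Rivi\`ere \cite{Ri1}. In Section~\ref{s:eq} we derive it and check that it is the equation written in \cite{MR1}.

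Say that an expression is \emph{of lower order} if it is a polynomial of degree at most two in $\nabla^2\Phi$ whose coefficients are smooth functions of $(z,\Phi,\nabla\Phi)$ on the set where $\nabla\Phi$ has rank two.

\begin{Th}[Regularity]\label{th:reg}
Let $\Phi$ be a Lipschitz conformal map of a disc into $M$, with $\la\in L^\infty$ and Gauss map in $W^{1,2}$. If
\begin{equation}\label{gen}
D_i(D_iH+b_i)=F
\end{equation}
in the sense of distributions, with $F$ of lower order, then $\Phi$ is smooth.
\end{Th}

This covers \eqref{EL}. It also covers the constrained-conformal Willmore equation of \cite{MR1}, where $F=\im(q\overline{H_0})-\Riem(H,X_i)X_i$, the function $q$ is holomorphic, and $H_0$ is the trace-free part of $\II$ in complex notation.

For the existence problem we describe branched immersions by a condition which is visibly closed under weak convergence. For $n=4$ it is essentially the definition of Ogilvie and Schmidt \cite{OS}. Identify the oriented plane in $\R^n$ having orthonormal basis $(e_1,e_2)$ with the matrix $e_2e_1^T-e_1e_2^T$, and let $Gr$ be the compact manifold of these matrices.

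\begin{Dfi}
A map $u\in W^{1,2}_{loc}$ from a connected Riemann surface to $\R^n$ is \emph{admissible} if there is a map $J\in W^{1,2}_{loc}$ with values in $Gr$, its Gauss map, such that in positive conformal coordinates
\begin{equation}\label{CR}
\p_2u=J\p_1u,\qquad \p_1u=-J\p_2u .
\end{equation}
\end{Dfi}

The following description is known in several forms \cite{MS,He,KL,Ri3,OS}. The Appendix contains its short proof.

\begin{Prop}\label{pr:loc}
A nonconstant admissible map satisfies, near each point,
\[
\p_1u-i\p_2u=e^{\mu}\varphi\,(e_1-ie_2),
\]
where $\varphi\not\equiv0$ is holomorphic, $\mu\in C^0\cap W^{1,2}$ is real, and $(e_1,e_2)$ is a $W^{1,2}$ orthonormal frame of $J$. Moreover $-\Delta\mu=Ke^{2\la}$, where $K$ is the curvature given by the Gauss equation.
\end{Prop}

In particular $u$ is locally in $W^{1,\infty}\cap W^{2,2}$, and $e^\la=e^\mu|\varphi|$ is continuous with isolated zeros, the \emph{branch points}. Thus the nonconstant admissible maps $\Sp^2\to M$ are exactly the conformal weak branched immersions of \cite{MR1}. Here is the main theorem.

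\begin{Th}[Willmore spheres in a homotopy class]\label{th:main}
Given $0\ne\gamma\in\pi_2(M)$, there are nonconstant admissible maps $\Phi^1,\dots,\Phi^N:\Sp^2\to M$ and a Lipschitz map $f:\Sp^2\to M$ such that
\begin{equation}\label{f}
[f]=\gamma,\qquad f(\Sp^2)=\bigcup_{j=1}^N\Phi^j(\Sp^2),\qquad f_*[\Sp^2]=\sum_{j=1}^N\Phi^j_*[\Sp^2]\ \text{ as currents},
\end{equation}
and each $\Phi^j$ is, outside a finite set, a smooth conformal immersion solving \eqref{EL}.
\end{Th}

As in \cite{MR1}, the groups $\pi_2(M,x)$ for different base points are identified along paths. Our family minimizes $E$ among connected families in the universal cover with the prescribed total class. Its exceptional points are the branch points and at most $2(N-1)$ points at which the spheres are attached to one another. If minimality is not required, one can arrange that only branch points are exceptional; see Remark~\ref{rm:branch}.

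\medskip
We now describe the proofs and their relation to earlier work.

Following \cite{Ri1}, the regularity proof of \cite{MR1} constructs three potentials $L,R,S$ by solving boundary value problems in Lorentz spaces. It derives a second order system for $(R,S)$, and then uses Wente estimates, a Morrey iteration and a theorem of Adams. In Euclidean space, Lan, Martino and Rivi\`ere \cite{LMR} obtain $L\in L^2$ directly from a theorem of Bourgain and Brezis, and continue with the $(R,S)$ system. Potentials and Morrey decay also underlie the recent extension to higher dimensions \cite{La}.

Here we take one Cauchy transform $U$ of $b_1+ib_2$ and form the Clifford product $V=(X_1-iX_2)U$. We find that $V+[P,\cS]\overline V\in L^4$, where $P$ is a $W^{1,2}$ projection and $\cS$ is the Beurling transform. The commutator is small on small discs, so $V\in L^4$ and then $H\in L^4$. The cancellation behind this is Rivi\`ere's: identity \eqref{key} below combines his conservation laws for dilations and rotations (see \cite{Ri1,Be}). Clifford algebras have been used to describe conformal maps, for instance in \cite{Mo}. The commutator method comes from the theory of Beltrami equations \cite{Iw,CFMOZ}. What we add is the reduction of the Willmore equation to that method.

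The existence proof of \cite{MR1} quotes the compactness theorem for bubble trees of \cite{MR2}, where the functional $E$ is proposed for this problem. That theorem requires uniform bounds on conformal factors and reparametrizations converging to a Lipschitz map. Chen and Li \cite{CL} prove a related theorem by $\ep$-regularity, decay estimates on necks and removal of singularities. We use the familiar rescaling induction of \cite{SU,PW}, but none of these further tools. Since \eqref{CR} passes to weak limits on the whole sphere, there are no singularities to remove. Equicontinuity and the absence of necks both follow from Simon's inequality \cite{Si}, in the version with boundary used in \cite{Ri2}. Finally, in the universal cover homotopy classes are homology classes, so we need not record how the bubbles are attached. The map $f$ is built only once, at the end.

Besides standard linear elliptic theory and topology, we quote H\'elein's frame lemma and Wente's lemma (only for Proposition~\ref{pr:loc}), the measurable Riemann mapping theorem, and the immersion theorems of Whitney and Hirsch. Each is stated where it is used. No result of \cite{MR1,MR2,CL} is assumed.

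\begin{center}{\bf Notations and conventions}\end{center}

Repeated indices $i,j\in\{1,2\}$ are summed, $\pi_n$ is the normal projection, and $\Riem(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. The closed disc of centre $p$ and radius $r$ in $\C\subset\Sp^2$ is $B_r(p)$, and $B_r=B_r(0)$. We write $\p=\frac12(\p_1-i\p_2)$ and $\pb=\frac12(\p_1+i\p_2)$. The Cauchy transform $\cC$ is convolution with the fundamental solution $1/(\pi z)$ of $\pb$; it is bounded from $L^{4/3}(\C)$ to $L^4(\C)$. The Beurling transform $\cS=\p\,\cC$ has an even kernel and is bounded on $L^p(\C)$ for $1<p<\infty$. See \cite[Chapter 4]{AIM}.

\section{The Willmore equation in conservative form}\label{s:eq}

Let $\Phi$ be a conformal map with the regularity assumed in Theorem~\ref{th:reg}. It is admissible, hence in $W^{2,2}_{loc}$, and
\begin{equation}\label{str}
D_1X_2=D_2X_1,\qquad D_iX_i=2e^{2\la}H .
\end{equation}
Thus $H\in L^2_{loc}$ and $b_i\in L^1_{loc}$. Equation \eqref{gen} means that
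\[
\int\ip{H}{D_iD_iw}-\ip{b_i}{D_iw}\,dx=\int\ip{F}{w}\,dx
\]
for all compactly supported fields $w\in W^{1,\infty}\cap W^{2,2}$ along $\Phi$. By mollification it is equivalent to test only fields with smooth components in a smooth local frame of $TM$.

\begin{Lm}\label{lm:var}
Suppose that $\Phi$ takes values in a coordinate chart. Then $\Phi$ solves \eqref{EL} if and only if $\frac{d}{dt}E(\Phi+tw)|_{t=0}=0$ for all such $w$.
\end{Lm}

\begin{proof}
The integrand of $E$ is of lower order, so we may differentiate under the integral sign and compute pointwise as for smooth maps. At $t=0$,
\[
\dot g_{ij}=\ip{D_iw}{X_j}+\ip{X_i}{D_jw},\qquad D_tD_iX_j=D_iD_jw+\Riem(w,X_i)X_j,
\]
and the derivative of $dvol_g$ is $\ip{X_i}{D_iw}\,dx$. Differentiate $2H=\pi_n(g^{ij}D_iX_j)$ and pair with $H$. The term containing $D_t\pi_n$ vanishes by \eqref{str}, because $D_t\pi_n$ maps normal vectors to tangent vectors. Hence
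\[
e^{2\la}\tfrac{d}{dt}|H|^2=\ip{H}{D_iD_iw+\Riem(w,X_i)X_i}-2a_{ij}\ip{X_j}{D_iw}.
\]
By the symmetries of the curvature tensor and \eqref{str}, the derivative of $E$ is
\[
\int\ip{H}{D_iD_iw}-\ip{b_i}{D_iw}+\ip{\Riem(H,X_i)X_i-2e^{2\la}H}{w}\,dx.\qedhere
\]
\end{proof}

\begin{Rm}
In conformal coordinates the equation of \cite[Theorem 6]{MR1} reads
\[
-\tfrac12e^{-2\la}D_i\big[D_iH-3\pi_nD_iH+\star(D_i^\perp\vec n\wedge H)\big]=2H+\tilde R(H)-R^\perp .
\]
Here $\vec n=\star(e_1\wedge e_2)$ with $e_i=e^{-\la}X_i$, $D^\perp=(-D_2,D_1)$, $\tilde R(H)=-\pi_n\Riem(H,e_i)e_i$, and $R^\perp=J\Riem(e_1,e_2)H$. Differentiating $\ip{H}{X_j}=0$ and $\vec n\wedge H=0$ gives
\[
\pi_nD_iH=D_iH+a_{ij}X_j,\qquad \star(D_i\vec n\wedge H)=a_{ij}JX_j .
\]
As $a_{ii}=2|H|^2$, the second identity gives $\star(D_i^\perp\vec n\wedge H)=2|H|^2X_i-a_{ij}X_j$. So the bracket equals $-2(D_iH+b_i)$. By the symmetries of the curvature tensor, $R^\perp$ is the tangential part of $\Riem(H,e_i)e_i$. The equation is therefore \eqref{EL}. The same computation puts the constrained-conformal equation in the form \eqref{gen}.
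\end{Rm}

\section{Regularity of weak Willmore immersions}

We use one linear lemma, proved in the Appendix. Conjugates and real parts of matrices are taken entry by entry.

\begin{Lm}\label{lm:lin}
Let $P\in L^\infty\cap W^{1,2}$ and $V\in L^{4/3}$ be complex square matrix functions on a disc. If
\[
PV=V,\qquad P\overline V=0,\qquad \re\pb V\in L^{4/3},
\]
then $V\in L^4_{loc}$.
\end{Lm}

\noindent{\bf Proof of Theorem~\ref{th:reg}.}
We work on a small disc, and all function spaces are local. Express vector fields in a smooth orthonormal frame of $TM$. Then $D_i=\p_i+\Gamma_i$ with $\Gamma_i$ skew, and $X_i,\Gamma_i\in L^\infty\cap W^{1,2}$ are smooth functions of $(\Phi,\nabla\Phi)$. Equation \eqref{gen} becomes
\begin{equation}\label{flat}
\Delta H+\p_ib_i=G_0+\p_iG_i,
\end{equation}
where $G_i=-2\Gamma_iH\in L^2$ and $G_0=F+(\p_i\Gamma_i-\Gamma_i\Gamma_i)H-\Gamma_ib_i\in L^1$. Put $Z=X_1-iX_2$ and $\beta=b_1+ib_2$. From \eqref{str} and $a_{ii}=2|H|^2$ we get
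\begin{equation}\label{Z}
Y:=\pb Z-e^{2\la}H\in L^\infty,\qquad \beta=|H|^2\,\overline Z+(a_{11}-a_{22}+2ia_{12})\,Z .
\end{equation}

\emph{Step 1: a Cauchy transform.} Extend $\beta\in L^1$ by zero and let $U=-\frac12\cC\beta\in L^{4/3}$. Then $\Delta\re U=-2\re\p\beta=-\p_ib_i$, so $\Delta(H-\re U)=G_0+\p_iG_i$. The kernel $\log|z|$ is locally in $L^4$ and its gradient is locally in $L^{4/3}$. Young's inequality and Weyl's lemma therefore give
\begin{equation}\label{HU}
H-\re U\in L^4 .
\end{equation}
In particular $\re U\in L^2$.

\smallskip
\emph{Step 2: Clifford multiplication.} Identify $v\in\R^m$ with the real matrix of the operator $\xi\mapsto v\wedge\xi+\iota_v\xi$ on $\bigwedge\R^m$, where $\iota_v$ is interior multiplication, and extend complex linearly. Then $vw+wv=2\,v\cdot w$, the dot product being bilinear. Conformality says that
\begin{equation}\label{cl}
Z^2=\overline Z^2=0,\qquad Z\overline Z+\overline ZZ=4e^{2\la}.
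\end{equation}
By \eqref{Z} and \eqref{cl}, $\re(Z\beta)=|H|^2\re(Z\overline Z)=2e^{2\la}H^2$. Since $\pb U=-\beta/2$, the matrix $V:=ZU$ satisfies
\begin{equation}\label{key}
\re\pb V=e^{2\la}H\,(\re U-H)+\re(YU).
\end{equation}
To justify the product rule here, mollify $U$ and $\beta$ with a real kernel. Then
\[
\re\pb(ZU_\ep)=e^{2\la}H\re U_\ep+\re(YU_\ep)-\tfrac12\re(Z\beta_\ep).
\]
We may pass to the limit because $U_\ep\to U$ and $\beta_\ep\to\beta$ in $L^1$, while $\re U_\ep\to\re U$ in $L^2$.

\smallskip
\emph{Step 3: $H\in L^4$.} By \eqref{HU}, the right side of \eqref{key} is in $L^{4/3}$. Let $P=\frac14e^{-2\la}Z\overline Z\in L^\infty\cap W^{1,2}$. By \eqref{cl}, $PZ=Z$ and $P\overline Z=0$. Hence $PV=V$ and $P\overline V=0$, and Lemma~\ref{lm:lin} gives $V\in L^4$. Now
\[
\overline ZV-V\overline Z=4e^{2\la}U-2(U\cdot\overline Z)\,Z
\]
is a vector with normal part $4e^{2\la}\pi_nU$. So $\pi_nU\in L^4$, and by \eqref{HU}
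\[
H=\re\pi_nU+\pi_n(H-\re U)\in L^4 .
\]

\emph{Step 4: bootstrap.} In coordinates, \eqref{str} says that $\Delta\Phi-2e^{2\la}H$ is a smooth function of $(\Phi,\nabla\Phi)$. Hence $\Phi\in W^{2,4}$. The terms $b_i,G_0,G_i$ are of lower order, so they lie in $L^2$, and \eqref{flat} gives $H\in W^{1,2}$. Thus $\Phi\in W^{2,p}$ for all $p<\infty$. Suppose that $k\ge2$ and $\Phi\in W^{k,p}$ for all $p<\infty$. Then $b_i,G_0,G_i\in W^{k-2,p}$, so $H\in W^{k-1,p}$ and $\Phi\in W^{k+1,p}$. By induction $\Phi$ is smooth.\hfill$\Box$

\section{A priori estimates}

For an admissible map $u:\Sp^2\to\R^n$, let $H^e$ be its Euclidean mean curvature, so that $\Delta u=2e^{2\la}H^e$. Let $\nu=|H^e|^2dvol_g$, an absolutely continuous measure on $\Sp^2$. For constant $u$ we take $H^e=0$ and $J$ constant.

\begin{Lm}\label{lm:est}
Let $u:\Sp^2\to\R^n$ be admissible.
\begin{itemize}
\item[{\rm(i)}] $\int_{\Sp^2}|\nabla J|^2\le8\,\nu(\Sp^2)$.
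\item[{\rm(ii)}] If $u$ is not constant, then $\nu(\Sp^2)\ge4\pi$.
\item[{\rm(iii)}] Let $0\le a<b$ and $R>1$. If $\nu(\{a/R\le|z-p|\le Rb\})\le2\pi$, then, with $C$ universal,
\[
\diam u(\{a\le|z-p|\le b\})\le C\sqrt{A(u)/\log R}.
\]
\end{itemize}
\end{Lm}

\begin{proof}
We may assume that $u$ is not constant. By Proposition~\ref{pr:loc}, $-\Delta\la=Ke^{2\la}-2\pi\sum_pn_p\delta_p$, where $n_p\ge0$ is the order of $\varphi$ at $p$. Subtracting the corresponding equation for the round metric and integrating, we find $\int K\,dvol_g\ge4\pi$. The Gauss equation gives $|\nabla J|^2=e^{2\la}(8|H^e|^2-4K)$, and (i) follows.

Let $\Omega$ be a round disc, a round annulus or $\Sp^2$, and put $\ell=\int_{\p\Omega}e^\la\,|dz|$. At almost every $z_0\in\Omega$ the map $u$ is differentiable, with a conformal differential of norm $e^{\la(z_0)}>0$. Fix such an interior point with $d:=\dist(u(z_0),u(\p\Omega))>0$, and translate so that $u(z_0)=0$. With $s=|u|^2+\ep$,
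\[
\tfrac12e^{-2\la}\Delta\log s=\frac{2\ep}{s^2}+2\Big|\frac{\pi_nu}{s}+\frac{H^e}2\Big|^2-\frac{|H^e|^2}2 .
\]
Integration gives $4\int_\Omega\ep s^{-2}dvol_g\le\nu(\Omega)+2\ell/d$. Substitute $z=z_0+\sqrt\ep\,\zeta$ and let $\ep\to0$. Since $\int_\C(1+|\zeta|^2)^{-2}=\pi$, Fatou's lemma yields Simon's inequality
\[
4\pi\le\nu(\Omega)+2\ell/d .
\]
For $\Omega=\Sp^2$ there is no boundary term, and we obtain (ii).

If $\nu(\Omega)\le2\pi$, the inequality shows that $u(\Omega)$ lies within distance $\ell/\pi$ of $u(\p\Omega)$. Then $u(\Omega)$ is connected and covered by two balls of radius $\ell$, so $\diam u(\Omega)\le4\ell$. Finally, the lengths $\ell(r)=\int_{\p B_r(p)}e^\la|dz|$ satisfy $\int_0^\infty\ell(r)^2\,dr/r\le2\pi A(u)$ by Cauchy--Schwarz. Hence $(b,Rb)$ contains a radius with $\ell(r)^2\le2\pi A(u)/\log R$, and so does $(a/R,a)$ if $a>0$. Taking $\Omega$ bounded by these circles proves (iii).
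\end{proof}

Let $\tM$ be the Riemannian universal cover of $M$. Let $\cF$ be the set of continuous maps $\Phi:\Sp^2\to\tM$ whose projection $u:\Sp^2\to M\subset\R^n$ is admissible; constants are allowed. The vector $H$ is the orthogonal projection of $H^e$ onto $TM$, and $|H^e-H|$ is bounded in terms of $M$. Thus $\nu(\Sp^2)\le C_ME(\Phi)$.

A connected subset of $\tM$ whose projection has sufficiently small Euclidean diameter has comparable diameter in $\tM$. So, under a bound on $E$, estimate (iii) also holds for $\Phi$ once $R$ is large, with $C$ depending on $M$.

\begin{Lm}\label{lm:lim}
Let $\Phi_k\in\cF$ have bounded $E$ and converge locally uniformly on $\C\setminus Q$, where $Q$ is finite. Then the limit extends to a map $\Psi\in\cF$. Moreover
$E(\Psi)\le\liminf E(\Phi_k|_{\Omega_k})$
whenever every compact subset of $\C\setminus Q$ lies in $\Omega_k$ for large $k$.
\end{Lm}

\begin{proof}
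Pass to a subsequence realizing the lower limit. By Lemma~\ref{lm:est}(i), we may assume that the projections $u_k$ and their Gauss maps $J_k$ converge weakly in $W^{1,2}(\Sp^2)$ to $u$ and $J$. Then $J_k\to J$ strongly in $L^2$, so $J$ takes values in $Gr$ and \eqref{CR} holds for $(u,J)$. Thus $u$ is admissible, and in particular continuous. It lifts to $\tM$, and one lift $\Psi$ agrees with $\lim\Phi_k$ on the connected set $\C\setminus Q$.

For the inequality we may assume that $u$ is not constant. By Cauchy--Schwarz, $\Delta u_k$ is bounded in $L^1$. So for $\eta\in C_c^\infty(\C\setminus Q)$, uniform convergence gives
\[
\int\eta|\nabla(u_k-u)|^2=-\int(u_k-u)\cdot\big(\eta\,\Delta(u_k-u)+\p_i\eta\,\p_i(u_k-u)\big)\longrightarrow0 .
\]
Hence $e^{\la_k}\to e^\la$ in $L^2_{loc}(\C\setminus Q)$. Any weak $L^2$ limit $v$ of the bounded sequence $e^{\la_k}H^e_k$ then satisfies $2e^\la v=\Delta u$, that is, $v=e^\la H^e$. Projecting onto $TM$, we get $e^{\la_k}H_k\rightharpoonup e^\la H$ in $L^2_{loc}(\C\setminus Q)$. The inequality follows from weak lower semicontinuity of the $L^2$ norm.
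\end{proof}

\section{Proof of the existence theorem}

\subsection{Compactness}

For a finite family $\cB$ of elements of $\cF$, repetitions allowed, let $|\cB|$ be the union of their images. Let $E(\cB)$ be the sum of their energies and $[\cB]\in H_2(\tM;\mathbb Z)$ the sum of their classes.

We also assign classes to pieces of spheres. Let $\delta$ be half the injectivity radius of $M$. Let $\Omega\subset\Sp^2$ be a closed domain bounded by finitely many disjoint circles, and let $\Phi:\Omega\to\tM$ be continuous. Suppose that each boundary loop has diameter less than $\delta$. Cap each loop by a disc in the $\delta$-ball about one of its points, and call the class of the resulting cycle $[\Phi|_\Omega]$. Since open balls of radius $2\delta$ are contractible, this class does not depend on the caps, and it vanishes if $\diam\Phi(\Omega)<\delta$. For the same reason, geodesic interpolation shows that two such maps at uniform distance less than $\delta$ have the same class.

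We say that $\Phi_k|_{\Omega_k}$ \emph{converges to} $\cB$ if the diameters of the boundary loops tend to zero and
\begin{equation}\label{conv}
\begin{gathered}
\Phi_k(\Omega_k)\to|\cB|\ \text{ in Hausdorff distance},\\
[\Phi_k|_{\Omega_k}]=[\cB]\ \text{ for large }k,\qquad E(\cB)\le\liminf E(\Phi_k|_{\Omega_k}).
\end{gathered}
\end{equation}
Two observations will be used repeatedly. If the sets $\Phi_k(\Omega_k)$ stay bounded and their diameters tend to zero, a subsequence converges to a constant map. If $\Omega_k$ is cut along circles into a fixed number of convergent pieces, then $\Phi_k|_{\Omega_k}$ converges to the union of their limits, since the two caps along each cut cancel.

\begin{Prop}\label{pr:comp}
Let $\Phi_k\in\cF$ have bounded $E$, and let their images meet a fixed compact set. Then a subsequence converges on $\Sp^2$ to a finite family.
\end{Prop}

\begin{proof}
We prove the following statement for every sequence in $\cF$ with bounded $E$.

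\smallskip
\noindent\emph{Claim. Suppose that $\Phi_k(\p B_1)$ stays bounded, and that for some $R_k\to\infty$ the masses $\nu_k(B_{1/R_k})$ and $\nu_k(B_{R_k})$ have the same limit $\sigma$. Then a subsequence of $\Phi_k|_{B_1}$ converges.}

\smallskip
The Claim implies the proposition. Indeed, rotate the domain so that $\Phi_k(\infty)$ stays bounded. Then dilate it so that $\Sp^2\setminus B_{1/k}$ has mass less than $1/k$ and image of diameter less than $1/k$. Along a subsequence the exterior of $B_1$ converges to a constant, and the Claim applies with $R_k=k$.

We prove the Claim by induction on $\lfloor\sigma/\pi\rfloor$, taking $k$ large and passing to subsequences without further mention. If $\sigma<2\pi$, then $\diam\Phi_k(B_1)\to0$ by Lemma~\ref{lm:est}(iii), and we are done.

Let $\sigma\ge2\pi$. Choose a disc $B_{r_k}(x_k)$ of least radius with $\nu_k(B_{r_k}(x_k)\cap B_1)\ge\sigma-\pi$. The disc $B_{1/R_k}$ is a competitor, and every competitor meets it. So $0<r_k\le1/R_k$ and $|x_k|\le2/R_k$. The mass of $B_{R_k}\setminus B_{r_k}(x_k)$ is at most $\pi+o(1)$. By Lemma~\ref{lm:est}(iii), there are $C$ and $L_0$ such that
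\begin{equation}\label{neck}
\diam\Phi_k(\{Lr_k\le|z-x_k|\le2\})\le C/\sqrt{\log L}\qquad\text{for }L_0\le L\le R_k/4 .
\end{equation}
These annuli contain $\p B_1$.

Put $\Psi_k(\zeta)=\Phi_k(x_k+r_k\zeta)$. Its measures $\nu'_k$ converge weakly on $\C$ to a finite measure $\nu'$. By minimality of $r_k$, each fixed disc of radius $1/2$ has $\nu_k'$-mass less than $\sigma-\pi$. So every atom of $\nu'$ has mass at most $\sigma-\pi$.

Let $Q$ be the finite set of atoms of mass at least $2\pi$. By Lemma~\ref{lm:est}(iii) with $a=0$, the $\Psi_k$ are equicontinuous at every point of the connected set $\C\setminus Q$. By \eqref{neck} they are bounded on $\p B_{L_0}$. By Arzel\`a--Ascoli and Lemma~\ref{lm:lim}, they converge locally uniformly on $\C\setminus Q$ to some $\Psi\in\cF$.

Choose $\rho_k\to0$, and let $\Omega_k$ be the closure of $B_{1/\rho_k}\setminus\bigcup_{p\in Q}B_{\rho_k}(p)$. If $\rho_k$ tends to zero slowly enough, then $\rho_k\ge4/R_k$, $\sup_{\Omega_k}\dist(\Psi_k,\Psi)\to0$, and
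\[
\lim\nu_k'\big(B_{\rho_k^{3/2}}(p)\big)=\lim\nu_k'\big(B_{\rho_k^{1/2}}(p)\big)=\nu'(\{p\})\le\sigma-\pi\qquad(p\in Q).
\]
In the coordinate $\zeta$, the original unit disc is now cut into three kinds of pieces.
\begin{itemize}
\item On $\Omega_k$ the maps converge to $\{\Psi\}$, by Lemma~\ref{lm:lim} and the continuity of $\Psi$ on $\Sp^2$.
\item On the outer annulus they converge to a constant, by \eqref{neck} with $L=1/\rho_k$.
\item Each disc $B_{\rho_k}(p)$, rescaled to $B_1$, satisfies the assumptions of the Claim with $\rho_k^{-1/2}$ in place of $R_k$ and limiting mass at most $\sigma-\pi$. The maps converge there by induction.
\end{itemize}
This proves the Claim.
\end{proof}

A \emph{cluster} is a nonempty finite family $\cB$ of nonconstant elements of $\cF$ with $|\cB|$ connected.

\begin{Co}\label{co}
Let $\cB_k$ be clusters with bounded $E$, such that the sets $|\cB_k|$ meet a fixed compact set and have diameters bounded away from zero. Then there is a cluster $\cB$ such that, along a subsequence, $|\cB_k|\to|\cB|$ in Hausdorff distance, $[\cB_k]=[\cB]$, and $E(\cB)\le\liminf E(\cB_k)$.
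\end{Co}

\begin{proof}
By Lemma~\ref{lm:est}(ii) the number of members of $\cB_k$ is bounded, and we may take it constant. Order them so that the first meets the compact set and each of the others meets an earlier one. Apply Proposition~\ref{pr:comp} to them in this order; this is possible because the images already treated converge and so stay bounded. Let $\cB$ be the union of the limits. Then $|\cB|$ is a Hausdorff limit of compact connected sets, so it is connected. It is not a point, so it has no isolated points. We may therefore delete the constant members of $\cB$ without changing $|\cB|$.
\end{proof}

\subsection{Minimization}

\begin{Lm}\label{lm:min}
Let $\Phi\in\cF$ be nonconstant and let $Q\subset\Sp^2$ be finite. Suppose that $E(\Phi)\le E(\Psi)$ for all nonconstant $\Psi\in\cF$ with $[\Psi]=[\Phi]$ and $\Phi(Q)\subset\Psi(\Sp^2)$. Then, outside $Q$ and the branch points, $\Phi$ is smooth and solves \eqref{EL}.
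\end{Lm}

\begin{proof}
Take a small closed disc avoiding these points, and a variation $\Phi_t=\Phi+tw$ supported in it, as in Lemma~\ref{lm:var}. For small $t$ the Gauss map $J_t$ is in $W^{1,2}$ and the metric $\Phi_t^*h$ has bounded conformal distortion. By the measurable Riemann mapping theorem, there is then an orientation preserving quasiconformal homeomorphism $\psi$ of $\Sp^2$ such that $\Phi_t\circ\psi$ is conformal almost everywhere. Composition with such a map preserves $W^{1,2}$ and null sets, and obeys the chain rule and the change of variables formula; see \cite[Chapters 3 and 5]{AIM}. Hence $\Phi_t\circ\psi\in\cF$, with Gauss map $J_t\circ\psi$.

The Euclidean second fundamental form is determined by first derivatives of the map and its Gauss map, through $\II^e(X,JY)=(\p_XJ)Y$. So the chain rule gives $E(\Phi_t\circ\psi)=E(\Phi_t)$. The map $\Phi_t\circ\psi$ is one of the competitors $\Psi$, and therefore $E(\Phi_t)\ge E(\Phi)$. Lemma~\ref{lm:var} and Theorem~\ref{th:reg} finish the proof.
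\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.}
By the Hurewicz theorem, $\pi_2(M)\cong\pi_2(\tM)\cong H_2(\tM;\mathbb Z)$. We regard $\gamma$ as a homology class, construct the maps in $\tM$, and project them to $M$ at the end.

\smallskip
\emph{Step 1: a minimizer.} Every smooth map $\Sp^2\to\tM$ is homotopic to an immersion. For $m\ge4$ this is Whitney's immersion theorem. For $m=3$, Hirsch's theorem \cite{Hi} says that it suffices to cover the map by a bundle monomorphism $T\Sp^2\to T\tM$. Such a monomorphism exists because $T\Sp^2\subset\Sp^2\times\R^3$ and orientable $3$-manifolds are parallelizable. By uniformization the immersion may be taken conformal. So there are clusters of class $\gamma$.

Take a sequence of such clusters minimizing $E$. As $\gamma\ne0$, their diameters are at least $\delta$. Move them by deck transformations so that they meet a fixed compact set, and apply Corollary~\ref{co}. The class of the limit is a deck translate of $\gamma$. Moving the limit back, we obtain a cluster $\{\Phi^1,\dots,\Phi^N\}$ of least energy in the class $\gamma$.

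\smallskip
\emph{Step 2: the equation.} Order the spheres so that, for each $j\ge2$, there are $i(j)<j$ and points $p_j,q_j$ with $\Phi^j(p_j)=\Phi^{i(j)}(q_j)$. Let $Q^j$ be the set of these points lying in the domain of $\Phi^j$. Replacing $\Phi^j$ by a nonconstant sphere of the same class whose image contains $\Phi^j(Q^j)$ gives another cluster of class $\gamma$. So Lemma~\ref{lm:min} applies to $\Phi^j$ and $Q^j$.

\smallskip
\emph{Step 3: the map $f$.} Put $f_1=\Phi^1$. Given $f_{j-1}$, whose image is $\bigcup_{i<j}\Phi^i(\Sp^2)$, choose $q$ with $f_{j-1}(q)=\Phi^j(p_j)$. Let $c_+$ and $c_-$ be Lipschitz maps of the closed hemispheres onto $\Sp^2$ which collapse the equator to $q$ and to $p_j$ respectively, and which map the open hemispheres diffeomorphically onto the complements of these points, preserving orientation. Define $f_j$ as $f_{j-1}\circ c_+$ on the upper hemisphere and $\Phi^j\circ c_-$ on the lower one.

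The map $f_j$ is Lipschitz. Its image is the union of the images of $f_{j-1}$ and $\Phi^j$, and its current and class are the sums of theirs. So $f=f_N$ satisfies \eqref{f}.\hfill$\Box$

\begin{Rm}\label{rm:branch}
Call a nonconstant $\Phi\in\cF$ \emph{good} if it is a smooth solution of \eqref{EL} outside its branch points. Theorem~\ref{th:main} also holds with all the $\Phi^j$ good, although the family need no longer be minimizing. By Step 3 it is enough to find a cluster of good spheres in the class $\gamma$.

First, we argue as in \cite{SU} that the classes of good spheres generate $H_2(\tM;\mathbb Z)$. They generate a subgroup $G$ invariant under deck transformations. If $G$ is proper, take a sequence minimizing $E$ among spheres with class outside $G$. After deck transformations, Proposition~\ref{pr:comp} applies. Some member of the limit has class outside $G$ and is thus a minimizer. By Lemma~\ref{lm:min} with $Q=\emptyset$ it is good, a contradiction. Reversing orientation preserves goodness, so $\gamma$ is the class of a finite family of good spheres.

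Next we connect this family. Any two points $x\ne y$ of $\tM$ lie on an embedded sphere, so Corollary~\ref{co} gives a cluster of least energy containing them. By minimality it is a chain of spheres from $x$ to $y$. Hence Lemma~\ref{lm:min} applies to each of its members $\Phi$ with a set $Q$ of two points, which we may take to be $0$ and $\infty$. Then $\Phi(z^2)$ and $\Phi(\bar z^2)$ are good, have the same image as $\Phi$, and have opposite classes. Adding finitely many such pairs makes our family connected without changing its class.
\end{Rm}

\section{Appendix}

\subsection{The linear lemma}

\noindent{\bf Proof of Lemma~\ref{lm:lin}.}
We first prove an elementary case of the commutator theorem of \cite{CRW}. If $a$ is a bounded function on $\C$ with $\nabla a\in L^2$, then $[a,\cS]v:=a\cS v-\cS(av)$ satisfies
\begin{equation}\label{comm}
\|[a,\cS]v\|_{L^p}\le C\|\nabla a\|_{L^2}\|v\|_{L^p}\qquad\text{for }p=\tfrac43\text{ and }p=4 .
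\end{equation}
By density we may take $v\in C_c^\infty$. Put $\psi=\cC v\in L^4$. Then $\nabla(a\psi)\in L^{4/3}$. Hence $\cS\pb(a\psi)=\p(a\psi)$, because the difference is holomorphic and in $L^{4/3}(\C)$. Expanding both sides gives
\[
[a,\cS]v=\cS(\psi\,\pb a)-\psi\,\p a .
\]
H\"older's inequality now gives \eqref{comm} for $p=4/3$. The transpose of $[a,\cS]$ is $-[a,\cS]$, so the case $p=4$ follows by duality.

We prove the lemma near a given point, say $0$. Multiply $V$ by a real cutoff supported in a small disc $B_r$ and equal to $1$ near $0$; this preserves the assumptions. Redefine $P$ outside $B_r$ as $P(r^2/\bar z)$. Then $\int_\C|\nabla P|^2=2\int_{B_r}|\nabla P|^2$. By \eqref{comm}, for small $r$ the real linear operator $Tv=[P,\cS]\overline v$ has norm at most $1/2$ on both $L^{4/3}(\C)$ and $L^4(\C)$.

Apply $\cC$ to the equation $\pb V+\p\overline V=2\re\pb V$. This shows that $V+\cS\overline V\in L^4$. Multiplying by $P$ and using $PV=V$ and $P\overline V=0$, we get
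\[
v_0:=V+TV\in L^{4/3}\cap L^4 .
\]
The series $\sum_{k\ge0}(-T)^kv_0$ converges to $V$ in $L^{4/3}$, and it also converges in $L^4$. Hence $V\in L^4$.\hfill$\Box$

\subsection{Local structure of admissible maps}

We use two classical facts. By H\'elein's lemma \cite[Lemma 5.1.4]{He}, a $W^{1,2}$ map from a disc to $Gr$ with sufficiently small Dirichlet energy has a positive orthonormal frame $e_1,e_2\in W^{1,2}$ for which $\omega=e_2\cdot de_1$ is coclosed. By Wente's lemma \cite{We}, \cite[Section 3.1]{He}, a $W^{1,2}$ function on a disc whose Laplacian is a finite sum of Jacobians of $W^{1,2}$ functions is continuous in the interior.

\medskip
\noindent{\bf Proof of Proposition~\ref{pr:loc}.}
On a small disc take H\'elein's frame of $J$, and write $\omega=*d\mu$ with $\mu\in W^{1,2}$. Then
\begin{equation}\label{mu}
-\Delta\mu=\p_1e_1\cdot\p_2e_2-\p_2e_1\cdot\p_1e_2,
\end{equation}
so $\mu$ is continuous. By \eqref{CR}, $du=\theta^1e_1+\theta^2e_2$ with $\theta^i=e_i\cdot du\in L^2$, and $\theta=\theta^1+i\theta^2$ is a multiple of $dz$. The Leibniz rule for $W^{1,2}$ functions gives $d\theta^1=\omega\wedge\theta^2$ and $d\theta^2=-\omega\wedge\theta^1$. Thus
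\[
d\theta=-i\,\omega\wedge\theta=d\mu\wedge\theta .
\]
Since $e^{-\mu}$ is locally in $L^\infty\cap W^{1,2}$, it follows that $e^{-\mu}\theta$ is closed. So $e^{-\mu}\theta=\varphi\,dz$ with $\varphi$ holomorphic, which is the stated formula.

By the identity theorem, the set of points near which $du=0$ is open and closed. As $u$ is not constant, this set is empty and $\varphi\not\equiv0$. Finally, the tangential parts of the derivatives of $e_1$ and $e_2$ are orthogonal to each other. Only normal parts therefore contribute to the right side of \eqref{mu}, which equals $Ke^{2\la}$.\hfill$\Box$

\end{document}
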